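# MOND destabilizes every uniform rotation of three unequal masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a three-body system (TBS) have indicated that Milgrom's modified acceleration (MOND), which breaks Newton's third law, destabilizes regular motion, whereas modified pair attractions (Yukawa, MOGA) generally do not. Here an instability of this kind is proved, and its mechanism and limits are determined. For any three distinct masses and any MOND constant $a_0>0$, every uniformly rotating solution is exponentially unstable. The proof needs no small parameter and covers the simple and the standard interpolation functions. For Lagrange's triangles the cause is the curl of the MOND acceleration acting together with the Coriolis force, and the growth rate is obtained in closed form for weak MOND. With MOGA, the same masses form a spectrally stable triangle at all sufficiently large separations. A violation of the third law is not by itself sufficient for instability: for small mass ratios, most nested orbits in MOND remain quasi-periodic forever.

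## I. Introduction

The flat rotation curves of galaxies can be modelled by modifying either the accelerations of the stars or their pair attractions. Milgrom's law (MOND) [1] does the former. When applied directly to point masses it violates Newton's third law [2]. The Yukawa and MOGA modifications [3,4] do the latter and retain the conservation laws.

Toxvaerd [4] recently compared these laws in simulations of a three-body system (TBS) with masses 100, 1 and 0.5. He found that MOND and a particle-mesh approximation destroyed the regular orbits, while the modified attractions generally preserved them, and he attributed the difference to the third law. Simulations cover particular orbits for finite times. They leave open whether an arbitrarily weak MOND term can destabilize a stable system, for which masses it does so, and at what rate.

The classical exact test of a force law is the stability of Lagrange's rotating triangle. It was settled by Gascheau for Newtonian gravity [5] and by Routh for power laws [6]. Later work treats quasihomogeneous potentials [7], logarithmic potentials [8], arbitrary central pair forces [9], and the restricted problem in a modified dynamics with an additional potential [10]. These results concern forces with a potential and do not apply to Milgrom's law. I am not aware of an earlier stability theorem for three finite masses under that law.

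The main result concerns the planar MOND dynamics of Eq. (2) below.

**Theorem 1.** *Let the three masses be positive and pairwise distinct, and let $a_0>0$. Uniformly rotating triangles exist for every angular velocity $\omega>0$. Every solution with constant mutual distances, triangular or collinear, is exponentially unstable.*

Sections II and III give the proof, with two derivations deferred to the Appendix. Section IV gives the growth rate, shows that the masses must be assumed distinct, treats nested orbits, and compares MOND with the modified attractions. Table 1 collects the results for the masses of Ref. [4].

**Table 1.** Spectral stability of the rotating triangle with masses 100, 1 and 0.5. The Yukawa strength and range are $\alpha$ and $\lambda$.

| Dynamics | Result |
|---|---|
| Newton | Stable at all sizes |
| MOND, any $a_0>0$ | Unstable at all sizes |
| Yukawa, $\alpha=0.5$ | Stable at all sizes |
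| Yukawa, $\alpha=1$ | Unstable at some sizes, including side length $2\lambda$ |
| MOGA | Stable at all sizes |

## II. Uniform rotation of a three-body system

The Newtonian field at object $i$ is

$$\mathbf g_i=\sum_{j\ne i}Gm_j\frac{\mathbf r_j-\mathbf r_i}{r_{ij}^3},\tag{1}$$

and the MOND acceleration $\mathbf a_i=\ddot{\mathbf r}_i$ is defined by

$$\mu(|\mathbf a_i|/a_0)\,\mathbf a_i=\mathbf g_i,\qquad \mu(X)=\frac{X}{(1+X^n)^{1/n}},\qquad 0<n\le2.\tag{2}$$

The simple interpolation function has $n=1$ and the standard one has $n=2$. The acceleration is analytic in the positions wherever $\mathbf g_i\neq0$. Define

$$L=\frac{X\mu'}{\mu}=\frac1{1+X^n},\qquad \gamma=\frac L{1+L}=\frac1{2+X^n},\tag{3}$$

and let $\mu_i,L_i,\gamma_i$ be the values for object $i$. Rotation by $\pi/2$ is denoted by $J$, and $\mathbf u\times\mathbf v=J\mathbf u\cdot\mathbf v$.

Suppose that the three distances are constant. The configuration then turns rigidly, and the accelerations are constant in the turning frame. The radial part of a relative acceleration shows that the angular velocity $\omega$ is constant. If it were zero, all $\mathbf a_i$ would be equal, and $\sum m_i\mu_i\mathbf a_i=\sum m_i\mathbf g_i=0$ would make all forces vanish, which is impossible. After a Galilean transformation and, if necessary, a reflection, the motion is therefore $\mathbf r_i(t)=e^{\omega tJ}\mathbf x_i$ with $\omega>0$ and

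$$\mathbf g_i=-\omega^2\mu_i\mathbf x_i,\qquad \mu_i=\mu(\omega^2\rho_i/a_0),\qquad \rho_i=|\mathbf x_i|.\tag{4}$$

Put $\mathcal M=\sum m_i\mu_i$ and $p_i=m_i\mu_i/\mathcal M$. Then $\sum p_i\mathbf x_i=0$, so $-\mathbf x_i=\sum_jp_j(\mathbf x_j-\mathbf x_i)$, and Eq. (4) becomes

$$\sum_{j\neq i}h_{ij}(\mathbf x_j-\mathbf x_i)=0,\qquad h_{ij}=m_im_j\Big(\frac{\omega^2\mu_i\mu_j}{\mathcal M}-\frac G{r_{ij}^3}\Big).\tag{5}$$

For a noncollinear configuration all $h_{ij}$ vanish:

$$\mu_i\mu_jr_{ij}^3=G\mathcal M/\omega^2.\tag{6}$$

This is the MOND counterpart of Lagrange's triangle, and in general it is not equilateral. Appendix B proves that it exists for every $\omega$.

## III. A curl test for rotating systems

Write $\mathbf r_i=e^{\omega tJ}(\mathbf x_i+\boldsymbol\xi_i)$, and let $B$ be the Jacobian of the accelerations with respect to the positions. The linearized equation is $(d/dt+\omega J)^2\boldsymbol\xi=B\boldsymbol\xi$. In the variables $(\boldsymbol\xi,\dot{\boldsymbol\xi}+\omega J\boldsymbol\xi)$ its matrix is

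$$A=\begin{pmatrix}-\omega J&1\\ B&-\omega J\end{pmatrix}.\tag{7}$$

Let $\sigma$ be the largest real part of its eigenvalues. The rotation is *exponentially unstable* if $\sigma>0$ and *spectrally stable* otherwise.

Translations and boosts contribute the eigenvalues $\pm i\omega$ twice, so an unstable eigenvalue belongs to the relative motion. The unstable-manifold theorem then gives a nonstationary solution of the nonlinear relative equations which tends to the equilibrium as $t\to-\infty$. By Section II its distances cannot be constant. Thus arbitrarily small disturbances change a mutual distance by a fixed amount, and the instability is more than a drift of the center of mass or of the phase.

Block multiplication in Eq. (7) gives

$$\operatorname{tr}A=0,\qquad \operatorname{tr}A^3=-6\omega\operatorname{tr}(JB)=6\omega C,\qquad C=\sum_i\operatorname{curl}_i\mathbf a_i,\tag{8}$$

where $\operatorname{curl}_i$ differentiates with respect to the position of object $i$. If $\sigma\le0$, the first identity forces all eigenvalues onto the imaginary axis, and the real number $\operatorname{tr}A^3$ then vanishes. Hence *a uniform rotation with $C\ne0$ is exponentially unstable.*

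This test is a form of the Bottema–Lakhadanov–Karapetyan criterion for gyroscopic systems with circulatory forces [11]. It is also well known that Milgrom's law does not generally give a curl-free field [12]. The new step is to prove that the three curls, which have different signs, never cancel when the masses are distinct.

### A. Applying the test to the TBS

Put $\mathbf e_i=\mathbf x_i/\rho_i$ and $\mathbf n_{ij}=(\mathbf x_j-\mathbf x_i)/r_{ij}$. Differentiation of Eq. (2) gives $\mu_i(1+L_i\mathbf e_i\mathbf e_i^T)\delta\mathbf a_i=\delta\mathbf g_i$, so

$$(B\boldsymbol\xi)_i=(1-\gamma_i\mathbf e_i\mathbf e_i^T)\sum_{j\ne i}\frac{Gm_j}{\mu_ir_{ij}^3}(3\mathbf n_{ij}\mathbf n_{ij}^T-1)(\boldsymbol\xi_i-\boldsymbol\xi_j).\tag{9}$$

For a triangle, the scalar coefficient in the sum equals $\omega^2p_j$ by Eq. (6). Symmetric matrices contribute no curl, and therefore

$$\operatorname{curl}_i\mathbf a_i=3\omega^2\gamma_i\sum_{j\ne i}p_j(\mathbf e_i\cdot\mathbf n_{ij})(\mathbf e_i\times\mathbf n_{ij}).$$

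Let $\Delta$ be the signed area of the triangle $(1,2,3)$, and define

$$s_i=\rho_i^2,\qquad t_{ij}=\frac{s_j-s_i}{r_{ij}^2},\qquad w_i=\frac{\gamma_i}{p_is_i}.$$

The $p_i$ are the barycentric coordinates of the origin, so $\mathbf x_i\times\mathbf x_j=2\Delta p_k$ for cyclic $(i,j,k)$. Also, $2\mathbf x_i\cdot(\mathbf x_j-\mathbf x_i)=s_j-s_i-r_{ij}^2$. It follows that $\operatorname{curl}_i\mathbf a_i=3\omega^2\Delta p_1p_2p_3\,w_i(t_{ij}-t_{ik})$, and summation gives

$$C=-3\omega^2\Delta\,p_1p_2p_3\,D,\tag{10}$$

$$D=w_1(t_{13}-t_{12})-w_2(t_{12}+t_{23})+w_3(t_{13}-t_{23}).\tag{11}$$

Appendix A proves the central inequality

$$m_1>m_2>m_3\quad\Longrightarrow\quad D>0\qquad\text{for all }a_0,\omega>0.\tag{12}$$

Every triangle with distinct masses is therefore exponentially unstable. Appendix B shows that every collinear rotation with distinct masses has a real positive eigenvalue. This proves Theorem 1. Planar motions form an invariant subset of the spatial problem, so these solutions are also unstable in three dimensions.

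## IV. Modified accelerations compared with modified attractions

In this section $m_1\ge m_2\ge m_3$, $M=\sum m_i$, and $\beta=(m_1m_2+m_2m_3+m_3m_1)/M^2$.

For a pair attraction $m_im_j\phi(r)$, an equilateral triangle of side $d$ rotates with $\omega^2=M\phi(d)/d$. Its linearization involves only $\phi(d)$ and $\phi'(d)$. Routh's result [6] therefore applies with the local exponent $\kappa=-d\,\phi'(d)/\phi(d)$; see also Refs. [7,9]. It states that the eigenvalues of the relative motion are $0,0,\pm i\omega\sqrt{3-\kappa}$ and the roots of

$$z^4+(3-\kappa)\omega^2z^2+\tfrac34(1+\kappa)^2\beta\omega^4=0.\tag{13}$$

For positive $\kappa$, the triangle is spectrally stable below, and unstable above, the value

$$\kappa_c=\frac{3-\sqrt{3\beta}}{1+\sqrt{3\beta}}.\tag{14}$$

Newtonian gravity has $\kappa=2$, which gives Gascheau's condition $27\beta<1$. The masses of Ref. [4] have $27\beta\approx0.394$ and $\kappa_c\approx2.308$.

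### A. The triangle with MOND

Fix $\omega$, put $d^3=GM/\omega^2$, and let $\varepsilon=[a_0/(\omega^2d)]^n$ measure the strength of the modification.

**Theorem 2.** *Let $27\beta<1$. For small $\varepsilon$, each orientation of the Newtonian triangle continues to a MOND triangle, locally unique up to rotation. If $m_2=m_3$, it is spectrally stable. If $m_2>m_3$, its growth rate is*

$$\frac\sigma\omega=\frac{3\sqrt3}{4}\,\frac{S}{\sqrt{1-27\beta}}\,\varepsilon+O(\varepsilon^2),\qquad S=F_{12}+F_{23}-F_{13}>0,\tag{15}$$

*where*

$$F_{ij}=\frac{M^{n-1}m_im_j(m_i-m_j)}{(m_i^2+m_im_j+m_j^2)^{1+n/2}}.$$

The proof is in Appendix C. It also identifies the growing mode. The faster oscillation in Eq. (13) grows when the lightest object leads object 2, and the slower one grows when it trails. For the masses 100, 1 and 0.5 with $n=1$, Eq. (15) gives $S\approx0.1128$ and, to leading order, $\sigma\approx0.188\,\omega\,a_0d^2/(GM)$.

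The stable triangle with $m_2=m_3$ also violates the third law, since $\sum m_i\mathbf a_i=m_1\mathbf g_1(\mu_1^{-1}-\mu_2^{-1})\ne0$. Its stability comes from its mirror symmetry.

### B. Nested orbits with MOND

Reflection symmetry also protects orbits with the nested geometry used in Ref. [4]. Fix $m_1$ and $a_0$, and let $m_k=\delta\,\hat m_k$ for $k=2,3$, with $\hat m_2\ge\hat m_3>0$. At $\delta=0$, the light objects follow independent planar rosettes, described by four actions and four angles. Let $U$ be a closed ball of action values for which both orbits are noncircular and nonradial, and the apocenter of object 2 is smaller than the pericenter of object 3.

**Theorem 3.** *Among initial states with actions in $U$, the fraction whose relative motion is quasi-periodic for all time tends to one as $\delta\to0$. These motions remain bounded and nested.*

Appendix D derives this from reversible KAM theory. The MOND modification need not be weak. The theorem supplies no explicit threshold for $\delta$, so it does not decide the fate of the particular orbit simulated in Ref. [4]. It does show that a persistent violation of the third law need not ever lead to disruption.

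### C. The triangle with the Yukawa attraction

For $\phi=Gr^{-2}[1+\alpha e^{-r/\lambda}(1+r/\lambda)]$ with $\alpha>0$, and with $\ell=d/\lambda$,

$$\kappa=2+\frac{\alpha\ell^2}{e^\ell+\alpha(1+\ell)}\le2+4\alpha e^{-2}.$$

If $27\beta<1$, a sufficiently weak Yukawa term therefore preserves spectral stability at all sizes. For the masses in Table 1, $\alpha=0.5$ gives $\kappa<2.28<\kappa_c$. The choice $\alpha=1$, $\ell=2$ gives $\kappa>2.38>\kappa_c$.

### D. The triangle with MOGA

For $\phi=Gr^{-2}(1+r/r_0)$, the exponent $\kappa=1+r_0/(r_0+d)$ decreases from 2 to 1 as $d$ increases. MOGA thus preserves the spectral stability of every stable Newtonian triangle. Unless all three masses are equal, $3\beta<1$ and $\kappa_c>1$, so all sufficiently wide triangles are spectrally stable.

## V. Summary of the results, and the conclusion

### A. Summary

With three distinct masses, MOND has no stable uniform rotation, whatever the size of the system or the value of $a_0$. MOGA has stable triangles for the same masses, although both laws give a $1/r$ attraction for a wide isolated pair. Equation (15) gives the rate at which weak MOND destabilizes a stable Newtonian triangle. Mirror-symmetric triangles and most nested orbits survive under the conditions of Theorems 2 and 3.

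### B. Conclusion

The contrast between MOND and MOGA reported in Ref. [4] holds as a theorem for uniform rotations. The explanation proposed there needs refinement, because nonconservation of momentum is compatible with permanent regular motion. What destabilizes the triangles is the nonzero total curl in Eq. (8).

The results concern Milgrom's algebraic law. They do not apply to the conservative field theories AQUAL and QuMOND [13], and the particle-mesh approximation is not treated. Theorem 1 establishes departure from uniform rotation, but it does not assert that an object escapes.

## Appendix

### A. The sign of the total curl

*Properties of the interpolation function.* Number the objects so that $s_1\le s_2\le s_3$, and choose the length unit so that $s_2=1$. Regard $\mu,L,\gamma$ as functions of $s$ through $X=\omega^2\sqrt s/a_0$. Put $q(s)=(\mu/\mu_2)^{2/3}$ and $Z(s)=sq(s)$. Then $sq'/q=L/3$ and $sL'=-\frac n2L(1-L)$. For $n\le2$,

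$$\frac{s^2q''}{q}=\frac{L^2}9-\frac L3-\frac n6L(1-L)\ge\frac49L^2-\frac23L.$$

Together with Eq. (3), this gives

$$0<\frac{sq'}q<\frac13,\qquad s^2q''\ge-\frac q4,\qquad Z''\ge0,\qquad (1/\gamma)''\le0.\tag{16}$$

*Geometry of the triangle.* By Eq. (6), $r_{ij}^2=R/(q_iq_j)$ for a constant $R$. Put $y_i=Rp_i/q_i>0$, $P=\sum y_i$ and $I=\sum p_is_i$. The identity $\sum_{j\neq i}p_jr_{ij}^2=s_i+I$ becomes

$$y_i=P-(s_i+I)q_i.\tag{17}$$

Hence $m_i\propto y_iq_i^{-1/2}$ is a strictly decreasing function of $s_i$. The order $m_1>m_2>m_3$ is thus equivalent to $s_1<1<s_3$, which is assumed from now on.

Write $u=\rho_1<1$. The side $r_{23}$ is the shortest, so the angle at object 1 is acute. From $-\mathbf x_1=p_2(\mathbf x_2-\mathbf x_1)+p_3(\mathbf x_3-\mathbf x_1)$ it follows that $p_2r_{12}\le u$. Since also $r_{12}\le1+u$,

$$y_2=q_1p_2r_{12}^2\le q_1u(1+u).\tag{18}$$

Introduce

$$a=1-s_1,\quad b=s_3-1,\quad \theta=\frac b{a+b},\quad k_-=\frac{1-q_1}a,\quad k_+=\frac{q_3-1}b,\quad \tau=u^{2/3}.$$

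Then $\theta s_1+(1-\theta)s_3=1$. With square brackets denoting divided differences, any function $f$ satisfies

$$\theta f_1+(1-\theta)f_3-f_2=ab\,f[s_1,s_2,s_3].\tag{19}$$

The first inequality in Eq. (16) gives

$$q_1\ge\tau,\qquad 0<k_-\le\frac1{1+\tau+\tau^2},\qquad 0<k_+\le\frac13.\tag{20}$$

With $Y_i=s_iy_i$ and $v_i=\gamma_i/Y_i$, Eq. (11) reads

$$\frac D{a+b}=\theta Q_+v_1+(1-\theta)Q_-v_3-Q_0v_2,\tag{21}$$

where

$$Q_\pm=1\pm(a+b)k_\pm,\qquad Q_0=\theta q_3+(1-\theta)q_1\ge q_1.$$

*Positivity of $Q_-$.* Equation (17) and $y_3>0$ imply $y_2>Z_3-Z_2$. By convexity, $Z_3-Z_2\ge bZ[s_1,s_2]=b(1+u^2k_-)$. Equations (18) and (20) then give

$$bk_-<q_1\frac{u+u^2}{k_-^{-1}+u^2}\le q_1\frac{u+u^2}{1+\tau+\tau^2+u^2}\le\frac{q_1}2.$$

The last step uses $\tau+\tau^2\ge2u$ and $1\ge u^2$. Hence

$$Q_-=q_1-bk_->\tau/2.\tag{22}$$

*A lower bound for the positive terms.* By Eq. (17), $Y_i$ is the value at $s_i$ of $Ps-(s+I)Z(s)$. The product rule for divided differences gives

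$$-Y[s_1,s_2,s_3]=(s_1+I)Z[s_1,s_2,s_3]+Z[s_2,s_3]\ge1+s_3k_+\ge1+k_+.$$

By Eq. (19),

$$0<\theta Y_1+(1-\theta)Y_3\le(1-\Gamma)Y_2,\qquad \Gamma=ab(1+k_+)/y_2.$$

Apply the weighted arithmetic–geometric mean inequality to $Y$ and to the concave function $1/\gamma$. The result is $v_1^\theta v_3^{1-\theta}\ge v_2/(1-\Gamma)$. A further application in Eq. (21) gives

$$\frac D{a+b}\ge v_2\Big(\frac{\bar Q}{1-\Gamma}-Q_0\Big),\qquad \bar Q=Q_+^\theta Q_-^{1-\theta}.$$

Thus $D>0$ if $Q_0-\bar Q<Q_0\Gamma$. By Eq. (18) and $Q_0\ge q_1$, it suffices to prove

$$\frac{u(1+u)}{ab}\,(Q_0-\bar Q)<1+k_+.\tag{23}$$

*Proof of Eq. (23).* Let $\hat Q=\theta Q_++(1-\theta)Q_-=q_1+q_3-1$. Then $Q_0-\hat Q=1-\theta q_1-(1-\theta)q_3$. By Eq. (16), $-q''\le1/(4s^2)$ for $s\le1$, and $-q''\le1/4$ for $s\ge1$. Taylor's formula about $s=1$ gives

$$Q_0-\hat Q\le\frac\theta4\int_{s_1}^1\frac{s-s_1}{s^2}\,ds+(1-\theta)\frac{b^2}8.$$

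The integral equals $-2\ln u-a$. Since $-2\ln u\le u^{-1}-u$, it is at most $a^2/[u(1+u)]$. Using $u(1+u)\le2$ and $\theta a^2+(1-\theta)b^2=ab$, one obtains

$$Q_0-\hat Q\le\frac{ab}{4u(1+u)}.\tag{24}$$

Next use $(1+h)^\theta\ge1+\theta h-\frac12\theta(1-\theta)h^2$ with $h=Q_+/Q_--1\ge0$. This gives the two-point Cartwright–Field inequality [14], and with Eq. (22),

$$\hat Q-\bar Q\le\frac{\theta(1-\theta)(Q_+-Q_-)^2}{2Q_-}\le\frac{ab\,(k_-+k_+)^2}{\tau}.\tag{25}$$

Put $\psi=u(1+u)/\tau=\sqrt\tau+\tau^2\le2$. For $0<\tau\le1$,

$$(1+\tau+\tau^2)^2\ge1+2\tau+3\tau^2\ge2\sqrt2\,\psi,\qquad 3\sqrt\tau+\tau^2\le2+2\tau.$$

With Eq. (20), these bounds imply $\psi k_-^2\le1/(2\sqrt2)$, $\psi k_-\le2/3$ and $\psi k_+\le2/3$. By Eqs. (24) and (25), the left side of Eq. (23) is at most

$$\frac14+\psi(k_-+k_+)^2\le\frac14+\frac1{2\sqrt2}+2k_+\le\Big(\frac14+\frac1{2\sqrt2}+\frac13\Big)+k_+<1+k_+.$$

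This proves Eq. (12). ∎

### B. Existence of the triangles and instability of the collinear rotations

Let $\Psi'(\rho)=\omega^2\rho\,\mu(\omega^2\rho/a_0)$ with $\Psi(0)=0$. The solutions of Eq. (4) are the critical points of the $C^2$ function

$$W=\sum_im_i\Psi(\rho_i)+\sum_{i<j}\frac{Gm_im_j}{r_{ij}}.$$

It diverges at collisions and at infinity, so it attains a minimum. As in the Newtonian problem [15], a transverse variation shows that the minimum is not collinear.

Consider a collinear solution. Its line contains the origin, since $\sum p_i\mathbf x_i=0$. In this subsection, number the objects by their coordinates $x_1<x_2<x_3$ on the line. Equation (5) gives $h_{12}r_{12}=h_{23}r_{23}=-h_{13}r_{13}=:h$.

If $h\ge0$, then $\mu_1\mu_2r_{12}^3\ge\mu_1\mu_3r_{13}^3$, so $\mu_2>\mu_3$. Likewise $\mu_2>\mu_1$. This contradicts $\rho_2<\max(\rho_1,\rho_3)$, and hence $h<0$. For transverse displacements $\eta_i$ with $\sum p_i\eta_i=0$, the second variation of $W$ is

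$$\sum_{i<j}h_{ij}(\eta_i-\eta_j)^2=h\Big[\frac{(\eta_1-\eta_2)^2}{r_{12}}+\frac{(\eta_2-\eta_3)^2}{r_{23}}-\frac{(\eta_1-\eta_3)^2}{r_{12}+r_{23}}\Big].\tag{26}$$

By the Cauchy–Schwarz inequality, this is negative unless $\eta_i$ is an affine function of $x_i$. The minimum of $W$ is therefore a triangle.

Now let the masses be distinct. No object of a collinear solution lies at the origin. The outer objects feel nonzero forces. If $x_2=0$, then $m_1/\rho_1^2=m_3/\rho_3^2$ and $m_1\mu_1\rho_1=m_3\mu_3\rho_3$, which force $\rho_1=\rho_3$ and $m_1=m_3$. Thus Eq. (9) applies.

Choose the time unit so that $\omega=1$, use the product $\langle\xi,\eta\rangle=\sum p_i\xi_i\eta_i$, and define

$$(K\eta)_i=\sum_{j\ne i}\frac{Gm_j}{\mu_ir_{ij}^3}(\eta_i-\eta_j),\qquad E=\operatorname{diag}(1+L_i),\qquad H=1+2E^{-1}K.$$

The operator $K$ is self-adjoint and nonnegative. It annihilates constants, and $Kx=x$. The form in Eq. (26) equals $\mathcal M\langle\eta,(1-K)\eta\rangle$, so the third eigenvalue $k_*$ of $K$ exceeds one.

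The longitudinal and transverse blocks of $B$ are $2E^{-1}K$ and $-K$. Taking a Schur complement, the characteristic polynomial of $A$ is

$$\begin{aligned}\chi(z)&=\det(z^2-H)\,\det\!\big(K-1+z^2[1+4(z^2-H)^{-1}]\big)\\&=(k_*-1)\det H\,\Big[1-4\frac{\langle x,H^{-1}x\rangle}{\langle x,x\rangle}\Big]z^2+O(z^4).\end{aligned}$$

Here $\det H>0$ and $H^{-1}=1-2(E+2K)^{-1}K$. Since $E\ge1$,

$$\langle x,H^{-1}x\rangle\ge\langle x,x\rangle-2\langle x,(1+2K)^{-1}x\rangle=\tfrac13\langle x,x\rangle.$$

So $\chi(z)<0$ for small $z>0$. As $\chi(z)\to+\infty$ for $z\to\infty$, there is a positive root. ∎

### C. The growth rate for weak MOND

Near $\mu_i=1$, Eq. (6) and $\sum p_i\mathbf x_i=0$ determine the radii $\rho_i$ smoothly from the three $\mu_i$. The remaining equations are $\mu_i=[1+\varepsilon(d/\rho_i)^n]^{-1/n}$. The implicit function theorem gives a unique smooth branch of solutions.

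At $\varepsilon=0$, the nonzero eigenvalues of the relative motion are $\pm i\omega$, $\pm i\omega_+$ and $\pm i\omega_-$, with $\omega_\pm^2=\frac12\omega^2(1\pm\sqrt{1-27\beta})$. They are simple and hence vary smoothly with $\varepsilon$. The double zero persists, because rotating the triangle gives a null vector, and varying $\omega$ at fixed $a_0$ gives a generalized null vector.

If $m_2=m_3$, uniqueness makes the triangle isosceles. Reflection in its axis, combined with exchange of objects 2 and 3, commutes with $B$ and anticommutes with $J$. The spectrum is then invariant under $z\to-\bar z$, so the simple imaginary eigenvalues stay imaginary.

For $m_2>m_3$, first consider the eigenvalue $z$ near $i\omega$. Use the Hermitian product with weights $m_i$, and represent the eigenvector by a unit vector $\boldsymbol\xi$ with $\sum m_i\boldsymbol\xi_i=0$. It satisfies $(z+\omega J)^2\boldsymbol\xi=B\boldsymbol\xi$ up to a translation. Writing $\langle\boldsymbol\xi,J\boldsymbol\xi\rangle=i\zeta$, one finds

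$$2\operatorname{Re}z\,(\operatorname{Im}z+\omega\zeta)=\operatorname{Im}\langle\boldsymbol\xi,B\boldsymbol\xi\rangle.\tag{27}$$

Up to $O(\varepsilon)$, $\boldsymbol\xi$ is proportional to $\mathbf x+2iJ\mathbf x$ and $\zeta=-4/5$. The right side of Eq. (27) involves only the antisymmetric part of $B$, which is $O(\varepsilon)$. As a bilinear form, that part vanishes on the span of $\mathbf x$ and $J\mathbf x$. Indeed, $BJ\mathbf x=-\omega^2J\mathbf x$ by rotation invariance, and $(B\mathbf x)_i$ is parallel to $\mathbf x_i$ because a dilation preserves the directions of the forces. Hence $\operatorname{Re}z=O(\varepsilon^2)$.

Let $\sigma_\pm$ be the real parts of the eigenvalues near $i\omega_\pm$. Up to $O(\varepsilon^2)$, Eq. (8) gives $\sigma_++\sigma_-=0$ and $\sigma_+\omega_+^2+\sigma_-\omega_-^2=-\omega C$. Therefore

$$\sigma_\pm=\mp\frac{C}{\omega\sqrt{1-27\beta}}+O(\varepsilon^2).$$

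Set $d=1$. To leading order, $p_i=m_i/M$, $t_{ij}=p_i-p_j$, $|\Delta|=\sqrt3/4$, $\gamma_i=\varepsilon s_i^{-n/2}$ and

$$s_i=p_j^2+p_jp_k+p_k^2=1-I-p_i.$$

Equation (10) becomes $C=-\operatorname{sgn}(\Delta)\frac{3\sqrt3}4\omega^2S\varepsilon+O(\varepsilon^2)$, which gives the rate in Eq. (15). By Eq. (11), $S$ is a positive multiple of the second divided difference of $s^{-1-n/2}/(1-I-s)$. This function is strictly log-convex, so $S>0$. ∎

### B′. Convention for the nested orbits

In Appendix D the objects are again numbered by decreasing mass, as in Section IV, and the relative positions are $\mathbf y_k=\mathbf r_k-\mathbf r_1$ for $k=2,3$.

### D. Quasi-periodic nested orbits

The proof uses the reversible KAM theorem [16] in the following form. Let

$$\dot{\boldsymbol\varphi}=\boldsymbol\Omega(\mathbf I)+\mathbf u(\boldsymbol\varphi,\mathbf I),\qquad \dot{\mathbf I}=\mathbf v(\boldsymbol\varphi,\mathbf I)$$

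be real analytic on a fixed complex neighborhood of $\mathbb T^4\times V$, where $V$ is a closed ball on which $\det\partial\boldsymbol\Omega/\partial\mathbf I\ne0$. Let $\mathbf u$ be even and $\mathbf v$ odd in $\boldsymbol\varphi$. As their supremum norms tend to zero, invariant tori with quasi-periodic motion fill $\mathbb T^4\times V$ up to a set whose measure tends to zero. These tori are uniformly close to the tori $\mathbf I=\text{const}$.

*The integrable limit.* At $\delta=0$, each $\mathbf y_k$ moves under the central attraction $f(r)$ defined by $\mu(f/a_0)f=Gm_1/r^2$. Its exponent $-rf'/f=2/(1+L)$ lies between 1 and 2. For nonzero angular momentum, the effective potential therefore has a single nondegenerate minimum and diverges at both ends. For each sense of rotation, the noncircular orbits have analytic action–angle variables on a connected action domain.

*Reversibility.* Choose the angles to vanish at a pericenter on the positive $x$-axis. Reflection in this axis, combined with time reversal, acts as $(\boldsymbol\varphi,\mathbf I)\to(-\boldsymbol\varphi,\mathbf I)$. It is a symmetry of Eq. (2) for every $\delta$, which gives the required parities.

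*Smallness.* On $\mathbb T^4\times U$ the distances are bounded away from zero. So is $|\mathbf g_1|/\delta$, because $\hat m_2/|\mathbf y_2|^2>\hat m_3/|\mathbf y_3|^2$. Solving Eq. (2) gives

$$\mathbf a_i=\mathbf g_i\,\hat g_i^{-1/2}\Big[\tfrac12\hat g_i^{n/2}+\big(1+\tfrac14\hat g_i^n\big)^{1/2}\Big]^{1/n},\qquad \hat g_i=|\mathbf g_i|/a_0.$$

On a fixed complex neighborhood, $\mathbf a_1$ is thus analytic and $O(\sqrt\delta)$, while $\mathbf a_2$ and $\mathbf a_3$ differ from their limits by $O(\delta)$.

*Nondegeneracy.* The frequency determinant is a product of two analytic determinants, one for each orbit. Under a common rescaling of length and time by $\Lambda\to\infty$, the attraction $\Lambda f(\Lambda r)$ converges smoothly on compact sets to $\sqrt{Gm_1a_0}/r$.

For this limiting force, a dilation of the orbit rescales both frequencies by the same factor. The frequency vector therefore lies in the range of its own derivative. If the determinant vanished identically, the frequency ratio would be constant. But the apsidal angle of the logarithmic potential varies between $\pi/2$ and $\pi/\sqrt2$ [17]. The determinant is consequently nonzero somewhere for the limiting force, and hence also for $f$. By analyticity, its zeros have measure zero.

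All of $U$, except a set of arbitrarily small measure, can thus be covered by finitely many balls $V$ to which the KAM theorem applies. This proves Theorem 3. ∎
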